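# Activities and positivity for translative actions on semimatroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the basis-activity decomposition of Delucchi and Riedel from normal actions with a semimatroid quotient to all translative actions in which every basis has at most three non-amenable orbits. This includes all normal actions and all translative actions of amenable groups. For these actions the quotient posets are Cohen–Macaulay over $\mathbb Q$. For an arbitrary translative action of rank $r$, the coefficient of $x^iy^j$ in the Tutte polynomial is nonnegative whenever $i\ge r-4$. All these bounds are optimal. In particular, an extension of Thompson's group $T$ has a translative action with Tutte polynomial $x^5+6x-1$.

## Introduction

This paper concerns the signs of the coefficients of Tutte polynomials of group actions. The coefficients of the Tutte polynomial of a matroid count bases by their activities [Cr]. Analogous results hold for semimatroids [Ar] and for arithmetic matroids [dAM, BM]. Delucchi and Riedel [DR] placed these polynomials in one framework by attaching a polynomial $T_{\mathfrak S}$ and a poset $\mathcal P_{\mathfrak S}$ to a group action $\mathfrak S$ on a semimatroid.

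**Motivation.** Translative actions are the natural domain of this theory: they satisfy deletion–contraction [DR], and their quotients are matroid schemes [Bi]. However, the activity decomposition [DR, Theorem 8] requires two further hypotheses: stabilizers must be normal, and the quotient triple must be a semimatroid. The second one already fails for some toric arrangements.

On the topological side, D'Alì and Delucchi [DD] proved that the quotient posets are Cohen–Macaulay in characteristic zero, and outside an explicit finite set of primes, for *refined* actions. These are certain actions of finitely generated free abelian groups. Reiner [Re] treated finite groups acting on balanced complexes. Pagaria and Paolini [PP] showed that the posets need not be shellable, even for toric arrangements.

It is natural to ask which of these properties hold for every translative action.

**Results.** We attach to an action a number $d_{\mathbb Q}$, its *defect*. It is at most the rank, and it vanishes if the action is normal or the group is amenable. We prove the following.

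- If $d_{\mathbb Q}\le3$, then $T_{\mathfrak S}$ enumerates the orbits of bases by two explicit statistics. Neither of the two hypotheses above is needed (Theorem A).
- Without any assumption on the defect, the coefficients of the five highest powers of $x$ are nonnegative. In particular $T_{\mathfrak S}$ has nonnegative coefficients in rank at most four (Theorem B).
- If $d_{\mathbb Q}\le3$, the quotient posets are Cohen–Macaulay over $\mathbb Q$. There is a version in positive characteristic (Theorem C).
- None of these bounds can be improved (Theorem D).

Theorem D contradicts [DR, Proposition 7.28], which asserts the positivity axiom (P) for all translative actions. Remark 2.2 locates the problem, which also affects the statistic used in [DR, Theorem 8]. Our proofs are independent of [DR, §§7–10]. Numbers refer to the arXiv version of [DR].

Two tools are borrowed from bounded cohomology: averaging with invariant means, and the orientation cocycle of the circle (see [Fr], and [FLM] for Thompson's group). Our statistic uses incidence vectors of faces, in the spirit of Garsia and Stanton [GS].

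**Structure of the paper.** Section 1 fixes notation, and Section 2 discusses a guiding example. Section 3 states the main theorems, and Section 4 constructs the counterexamples. Section 5 studies orbits on products of sets and contains the core arguments. Section 6 reduces general actions to this case. Sections 7 and 8 treat Tutte polynomials and posets, respectively.

## 1. The basic objects

### 1.1. Actions on semimatroids

A *finitary semimatroid* $(S,\mathcal C,\operatorname{rk})$ is a nonempty finite-dimensional simplicial complex $\mathcal C$ of *central sets*, with vertex set $S$, together with a function $\operatorname{rk}:\mathcal C\to\mathbb N$. This function restricts to a matroid rank function on every central set, and for $X,Y\in\mathcal C$ it satisfies:

- (CR1) if $\operatorname{rk}X=\operatorname{rk}(X\cap Y)$, then $X\cup Y\in\mathcal C$;
- (CR2) if $\operatorname{rk}X<\operatorname{rk}Y$, then $X\cup y\in\mathcal C$ for some $y\in Y\setminus X$.

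Every central set $X$ lies in a largest central set $\operatorname{cl}(X)$ of the same rank. The operator $\operatorname{cl}$ is monotone, and its values are the *flats*.

Let $\mathfrak S$ be an action of a group $G$ on $S$ that preserves $\mathcal C$ and $\operatorname{rk}$. It is *translative* if every central set meets every orbit at most once, and *cofinite* if $\mathcal C/G$ is finite. It is *normal* if the stabilizer of every $s\in S$ is normal in $G$. **From now on, actions on semimatroids are translative and cofinite unless stated otherwise.**

Put $E=S/G$. The *support* $\underline X\subseteq E$ of $X\in\mathcal C$ is the set of orbits that $X$ meets. For $A\subseteq\underline X$, let $X|_A$ be the subset of $X$ with support $A$. We use the same notation for orbits of central sets. Note that $\operatorname{stab}(X)$ fixes $X$ pointwise. For $A\subseteq E$ set
$$\lceil A\rceil=\{X\in\mathcal C:\underline X=A\},\qquad m(A)=|\lceil A\rceil/G|,\qquad \operatorname{rk}A=\max\{\operatorname{rk}X:\underline X\subseteq A\}.$$
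By [DR, Theorem 1 and Corollary 6.5], $M=(E,\operatorname{rk})$ is a matroid and $\operatorname{rk}X=\operatorname{rk}\underline X$. With $r=\operatorname{rk}E$, the Tutte polynomial of the action is
$$T_{\mathfrak S}(x,y)=\sum_{A\subseteq E}m(A)(x-1)^{r-\operatorname{rk}A}(y-1)^{|A|-\operatorname{rk}A}.$$

### 1.2. Molecules and activities

A *molecule* of $M$ is a triple $(R,F,T)$ of disjoint subsets of $E$ such that $\operatorname{rk}A=\operatorname{rk}R+|A\cap F|$ whenever $R\subseteq A\subseteq R\cup F\cup T$. Put
$$\rho(R,F,T)=\sum_{F'\subseteq F,\;T'\subseteq T}(-1)^{|F\setminus F'|+|T'|}\,m(R\cup F'\cup T').$$
Axiom (P) of [BM] requires that all these numbers be nonnegative. Unlike [DR], we do not require $R\cup F\cup T$ to be a support.

Fix a total order on $E$ and let $B$ be a basis of $M$. Let $I(B)$ be the set of $b\in B$ that are minimal in their fundamental cocircuit. Let $\operatorname{Ex}(B)$ be the set of $e\notin B$ that are minimal in their fundamental circuit. Put $R_B=B\setminus I(B)$.

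**Lemma 1.1** (after Crapo). *The triples $(R_B,I(B),\operatorname{Ex}(B))$ are molecules, and the intervals $[R_B,B\cup\operatorname{Ex}(B)]$ partition $2^E$. The intervals can be listed so that every initial union is closed under taking subsets.*

*Proof.* The first sentence is classical; see [Cr, BM]. For the second, use induction on $|E|$ and let $e$ be the largest element. If $e$ is a loop or a coloop, it is always active, and the intervals are those of $M\setminus e$ multiplied by $\{\emptyset,\{e\}\}$. Otherwise $e$ is never active. In that case list first the intervals of $M\setminus e$, and then those of $M/e$ with $e$ added to every set. ∎

### 1.3. Quotient posets

Order $\mathcal C_{\mathfrak S}=\mathcal C/G$ by restriction. Let $\mathcal I_{\mathfrak S}$ and $\mathcal P_{\mathfrak S}$ be the subposets of orbits of independent sets and of flats.

Throughout, $k$ is $\mathbb Q$ or $\mathbb F_p$. Let $P$ be a ranked poset with a minimum, all of whose maximal elements have rank $r$. It is *Cohen–Macaulay over $k$* if every open interval $(p,q)$ and every set $P_{>p}$ has reduced $k$-homology only in its top dimension.

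## 2. Geometric intuition: joins and a toric arrangement

A *family* $(H;(X_f)_{f\in F})$ consists of a group $H$ and finitely many nonempty $H$-sets, such that $H$ has finitely many orbits on their product. For $A\subseteq F$ write
$$X^A=\prod_{f\in A}X_f,\qquad m(A)=|X^A/H|,\qquad \rho(A)=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}m(A').$$
The elements of $X^A/H$ are the *cells of type $A$*. They are the cells of the quotient by $H$ of the join of the sets $X_f$. By Möbius inversion and the binomial theorem,
$$h(x):=\sum_{A\subseteq F}m(A)(x-1)^{|F\setminus A|}=\sum_{A\subseteq F}\rho(A)\,x^{|F\setminus A|}.\tag{1}$$

The join itself, with cardinality as rank, is a finitary semimatroid on which $H$ acts translatively and cofinitely. Suppose that $H$ is transitive on each $X_f$. Then $M$ is the free matroid on $F$, the Tutte polynomial is $h(x)$, and the three posets of §1.3 all equal the poset of cells.

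**Example 2.1.** Let $p$ be a prime. Consider the planes in $\mathbb R^3$ on which one of the forms $v_1$, $v_1+pv_2$, $v_1+pv_3$ takes a fixed integer value. Their semimatroid is the join of three copies of $\mathbb Z$. The lattice $\mathbb Z^3$ acts by adding triples of integers that are congruent to each other modulo $p$.

The quotient complex is therefore that of $\mathbb Z/p$ acting diagonally on the join of three copies of $\mathbb Z/p$. This is a free action on a simply connected complex, so the quotient is a two-dimensional complex with fundamental group $\mathbb Z/p$. Torsion of this kind was observed in [PP, DD].

For $p=2$ we obtain the projective plane, with three vertices, six edges and four triangles. Here $T_{\mathfrak S}=x^3+3x$.

**Remark 2.2.** In [DR, §§7.2–7.3], the top cells are totally ordered, and the set $Z(F',\emptyset)$ consists of the first top cell above each cell of type $F'$. In the projective plane above, every edge lies in two triangles. Hence the last triangle is not the first one above any of its proper faces. The statistic of [DR] gives it the value $0$, although $T_{\mathfrak S}$ has no constant term. Thus [DR, Lemma 7.27] fails in this example, and so does the intersection formula [DR, Lemma 7.25(a)] on which it rests. A different statistic is needed even for toric arrangements.

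## 3. Overview: definitions and main theorems

### 3.1. The defect

**Definition 3.1.** Given a family and $f\in F$, let $V_f$ be the span of those functions $X_f\to k$ that are invariant under the stabilizer of some element of $X^{F\setminus f}$. This is an $H$-module containing the constants. Call $f$ *$k$-amenable* if there is an $H$-invariant linear form $\lambda:V_f\to k$ with $\lambda(1)=1$.

Each basis $B$ of $M$ is a set of orbits and gives a family $(G;(b)_{b\in B})$; see Lemma 6.1. The *defect* $d_k$ of $\mathfrak S$ is the largest number of indices that are not $k$-amenable in one of these families.

**Proposition 3.2.** *Let $b$ be an element of a basis $B$.*

(a) *If the orbit $b$ carries a $G$-invariant mean, or if its point stabilizers are normal, then $b$ is $\mathbb Q$-amenable. In particular, $d_{\mathbb Q}=0$ if $G$ is amenable or $\mathfrak S$ is normal.*

(b) *If $\mathfrak S$ is normal and $p$ does not divide the integer $m(B)/m(B\setminus b)$, then $b$ is $\mathbb F_p$-amenable in the family of $B$.*

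The proof is in Section 6.

### 3.2. The two statistics

Given a family, fix a total order on $\Omega=X^F/H$ and a linear extension $\preceq$ of the inclusion order on $2^F$. Let $U_A\subseteq\mathbb Q^\Omega$ be the space of functions of $q\in\Omega$ that depend only on $q|_A$. A function *starts at* $q$ if it is nonzero at $q$ and zero at all earlier elements.

**Definition 3.3.** For $q\in\Omega$, let $J(q)$ be the $\preceq$-least $A$ such that some function in $\sum_{A'\preceq A}U_{A'}$ starts at $q$. Put $\iota(q)=|F\setminus J(q)|$.

Now let $B$ be a basis of $M$, and choose a representative $X_c$ of each $c\in\lceil R_B\rceil/G$. By Lemma 6.1, the orbits $q\in\lceil B\rceil/G$ with $q|_{R_B}=c$ are the top cells of the family $(\operatorname{stab}(X_c);(f)_{f\in I(B)})$. This defines $\iota(q)$. As in [DR], let $\eta(q)=\eta(c)$ be the number of orbits in $\operatorname{Ex}(B)$ that meet $\operatorname{cl}(X_c)$.

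### 3.3. The theorems

**Theorem A.** *If $d_{\mathbb Q}\le3$, then (P) holds and*
$$T_{\mathfrak S}(x,y)=\sum_{B}\ \sum_{q\in\lceil B\rceil/G}x^{\iota(q)}y^{\eta(q)},$$
*where $B$ runs over the bases of $M$. If $\mathfrak S$ is normal, then moreover*
$$T_{\mathfrak S}(x,y)=\sum_B\Big(\sum_{q\in\mathcal Z(B)}x^{\iota(q)}\Big)\Big(\sum_{c\in\lceil R_B\rceil/G}y^{\eta(c)}\Big),$$
*where $\mathcal Z(B)$ is the set of $q\in\lceil B\rceil/G$ above any one fixed element of $\lceil R_B\rceil/G$.*

The second formula is that of [DR, Theorem 8], with a corrected statistic and without the semimatroid hypothesis.

**Theorem B.** *For every action, $\rho(R,F,T)\ge0$ for all molecules with $|F|\le4$. The coefficient of $x^iy^j$ in $T_{\mathfrak S}$ is nonnegative for all $i\ge r-4$ and all $j$.*

**Theorem C.** *The posets $\mathcal P_{\mathfrak S}$ and $\mathcal I_{\mathfrak S}$ are Cohen–Macaulay over $\mathbb Q$ if $d_{\mathbb Q}\le3$, and over $\mathbb F_p$ if $d_{\mathbb F_p}\le2$.*

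For a normal action, a prime $p$ can thus be exceptional only if some basis $B$ has three elements $b$ with $p\mid m(B)/m(B\setminus b)$.

**Theorem D.** *There are actions of finitely presented groups with the following properties.*

(a) *For any $i,j\ge0$ and $r\ge i+5$: the rank is $r$, $d_{\mathbb Q}=4$, axiom (P) fails, and $x^iy^j$ has coefficient $-1$.*

(b) *For any $r\ge4$: the rank is $r$, $d_{\mathbb Q}=4$, and neither poset is Cohen–Macaulay over $\mathbb Q$.*

(c) *For any $r\ge3$ and any prime $p$: the rank is $r$, $d_{\mathbb F_p}=3$, and neither poset is Cohen–Macaulay over $\mathbb F_p$.*

| | (P) and nonnegative coefficients | Cohen–Macaulay over $\mathbb Q$ |
|---|---|---|
| $d_{\mathbb Q}\le3$ | always | always |
| $d_{\mathbb Q}=4$, $r=4$ | always | can fail |
| $d_{\mathbb Q}=4$, $r\ge5$ | can fail | can fail |

In the middle row we prove nonnegativity by an inequality and do not give an explicit statistic.

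## 4. Examples on the circle

Let $\Theta$ be Thompson's group $T$. It consists of the orientation-preserving piecewise linear homeomorphisms of $\mathbb R/\mathbb Z$ with finitely many pieces, dyadic breakpoints, and pieces of the form $t\mapsto2^at+d$ with $a\in\mathbb Z$ and $d$ dyadic. It is finitely presented [CFP]. It has index two in the group $\Theta^\pm$ obtained by adjoining $t\mapsto-t$. Let $\operatorname{sgn}:\Theta^\pm\to\{\pm1\}$ be the orientation character.

Let $X_1,X_2,X_3,X_4\subseteq\mathbb Q/\mathbb Z$ be the sets of points whose classes in $\mathbb Q/\mathbb Z[\frac12]$ have order $1,3,5,11$, respectively. These sets are dense, pairwise disjoint and $\Theta^\pm$-invariant.

**Lemma 4.1.** *For $A\subseteq\{1,2,3,4\}$, two elements of $X^A$ lie in the same $\Theta$-orbit if and only if they have the same cyclic order.*

*Proof.* Necessity is clear. Let $(s_i)$ and $(t_i)$ have the same cyclic order. Since $2$ is a primitive root modulo $3$, $5$ and $11$, there are germs $t\mapsto2^{a_i}t+d_i$, with $d_i$ dyadic, that send $s_i$ to $t_i$. Restrict them to arcs around the $s_i$ with dyadic endpoints, so small that the arcs are disjoint and so are their images.

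The complementary arcs on the two sides correspond to each other in cyclic order. Cut each corresponding pair into the same number of intervals of the form $[u/2^v,(u+1)/2^v]$, and match these affinely. The result is an element of $\Theta$ sending $(s_i)$ to $(t_i)$. ∎

All cyclic orders occur, by density. So the numbers of orbits on $X^A$ are as follows.

| size of $A$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $\Theta$ | 1 | 1 | 1 | 2 | 6 |
| $\Theta^\pm$ | 1 | 1 | 1 | 1 | 3 |

*Proof of Theorem D.* We may always add a coloop or a loop fixed by the group. This multiplies $T_{\mathfrak S}$ by $x$ or $y$ and does not change the defect. After adding a coloop, the old posets are the sets of elements above it, so a failure of the Cohen–Macaulay property persists.

(a) Put $n=r-i\ge5$ and
$$G=\{(g,\varepsilon_5,\dots,\varepsilon_n)\in\Theta^\pm\times\{\pm1\}^{n-4}:\varepsilon_5\cdots\varepsilon_n=\operatorname{sgn}g\}\cong\Theta^\pm\times(\mathbb Z/2)^{n-5}.$$
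Let $G$ act on $X_1,\dots,X_4$ through $g$, and on $X_l=\{\pm1\}$ through $\varepsilon_l$ for $5\le l\le n$.

For $A'\subseteq\{5,\dots,n\}$, the group $G$ is transitive on $X^{A'}$. A point stabilizer projects onto $\Theta$ if $A'=\{5,\dots,n\}$, and onto $\Theta^\pm$ otherwise. So for $A\subseteq\{1,2,3,4\}$, the number $m(A\cup A')$ is given by the row of $\Theta$ in the first case and by the row of $\Theta^\pm$ in the second. The action on the join therefore has
$$T_{\mathfrak S}=x^n+2x^{n-4}+4(x-1)+3=x^n+2x^{n-4}+4x-1.$$
The constant term is $\rho(\emptyset,\{1,\dots,n\},\emptyset)=-1$. Now add $i$ coloops and $j$ loops. All but four orbits are finite, so $d_{\mathbb Q}\le4$. Equality follows from Theorem A.

(b) Let $\Theta$ act on the join of $X_1,\dots,X_4$. To a triple of points, listed by increasing index, assign $\pm1$ according to its orientation. The alternating sum of these signs over the four triples in a quadruple is zero, so this is a $2$-cocycle on the three-dimensional quotient complex.

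There is only one edge of each type, so every coboundary is constant on the triangles of each type. Our cocycle is not. Hence the second rational cohomology is nonzero. Add $r-4$ coloops. The defect is at most $4$, and equals $4$ by Theorem C.

(c) The complex of Example 2.1 has dimension two and nonzero first homology over $\mathbb F_p$. Add $r-3$ coloops. The defect is at most $3$, and equals $3$ by Theorem C. ∎

**Remark 4.2.** For $n=5$ we get $T_{\mathfrak S}=x^5+6x-1$. Here every subset of $E$ is a support, so the quotient is a matroid. Moreover $m(A)$ divides $m(A\cup e)$ for all $A$ and $e$. Thus (P) is the only axiom of arithmetic matroids that fails.

**Remark 4.3.** Translativity cannot be replaced by the weak translativity of [DR]. The action of $\mathbb Z/2$ that swaps two loops is weakly translative, and its polynomial is $2y-1$.

## 5. Families of sets

Fix a family $(H;(X_f)_{f\in F})$, put $n=|F|$, and order $F$. Let $D=D(H;F)$ be the complex with
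$$D^j=\bigoplus_{A\subseteq F,\ |A|=j}\{H\text{-invariant functions }X^A\to k\},$$
whose differential is the usual alternating sum of pullbacks. This is the augmented cochain complex of the quotient of the join, with degree $j$ corresponding to dimension $j-1$.

Call the family *$k$-spherical* if $\mathrm H^j(D)=0$ for all $j<n$. In that case, taking Euler characteristics gives
$$\rho(F)=\dim\mathrm H^n(D)\ge0.\tag{2}$$

### 5.1. Averaging

**Lemma 5.1.** *Every family with $n\le2$ is $k$-spherical. Every family with $n=3$ is $\mathbb Q$-spherical.*

*Proof.* The join is nonempty for $n\ge1$ and connected for $n\ge2$, and hence so is its quotient. It remains to consider, for $n=3$, an invariant rational $1$-cocycle $z$ on the join.

The join is simply connected, so $z=\delta u$ for some function $u$ on the vertices. For $g\in H$, the function $u\circ g-u$ is a constant $\chi(g)$, and $\chi:H\to\mathbb Q$ is a homomorphism. Fix $s\in X_1$ and $t\in X_2$. Then
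$$\chi(g)=u(gt)-u(t)=z(s,gt)-z(s,t).$$
The right-hand side takes finitely many values, because there are finitely many orbits of edges. Hence $\chi=0$ and $u$ is invariant. ∎

**Lemma 5.2.** *Let $R,F'\subseteq F$ be disjoint and let $Y\in X^R$. If $f\in F'$ is $k$-amenable in the given family, then it is $k$-amenable in the family $(\operatorname{stab}(Y);(X_e)_{e\in F'})$.*

*Proof.* Let $Y'\in X^{F'\setminus f}$. The group $\operatorname{stab}(Y)\cap\operatorname{stab}(Y')$ contains the stabilizer of any extension of $(Y,Y')$ to $X^{F\setminus f}$. So the new space $V_f$ is contained in the old one, and we can restrict $\lambda$. ∎

**Proposition 5.3.** *Suppose that all but at most two indices are $k$-amenable or, for $k=\mathbb Q$, all but at most three. Then the family is $k$-spherical.*

*Proof.* We use induction on $n$. By Lemma 5.1 we may assume that there is a $k$-amenable index $f$, which we order last. Let $D_0=D(H;F\setminus f)$. Let $D_1$ be the complex whose degree $j$ part consists of the invariant functions on the sets $X^{A\cup f}$ with $A\subseteq F\setminus f$ and $|A|=j$.

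Then $D$ has a subcomplex isomorphic to $D_1$ shifted up by one, with quotient $D_0$. This gives exact sequences
$$\mathrm H^{j-1}(D_1)\to\mathrm H^j(D)\to\mathrm H^j(D_0)\xrightarrow{\ \pm\pi\ }\mathrm H^j(D_1),$$
where $\pi$ is pullback along the maps that forget the coordinate $f$.

Let $u$ be an invariant function on $X^{A\cup f}$ and let $Y\in X^A$. The function $u(Y,\cdot)$ is invariant under $\operatorname{stab}(Y)$, so it lies in $V_f$. Put
$$(\Lambda u)(Y)=\lambda(u(Y,\cdot)).$$
Since $\lambda$ is invariant, so is $\Lambda u$. The map $\Lambda$ commutes with forgetting coordinates of $Y$, so it is a cochain map $D_1\to D_0$. Since $\lambda(1)=1$, we have $\Lambda\pi=\mathrm{id}$. Hence $\pi$ is injective in cohomology, and $\mathrm H^j(D)$ is a quotient of $\mathrm H^{j-1}(D_1)$.

Finally, $D_1\cong\bigoplus_sD(\operatorname{stab}(s);F\setminus f)$, where $s$ runs over representatives of $X_f/H$. By Lemma 5.2 and induction, every summand has zero cohomology in degrees below $n-1$. ∎

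### 5.2. Counting by the statistic

**Proposition 5.4.** *Suppose that for every $A\subseteq F$ the subfamily indexed by $A$ is $\mathbb Q$-spherical. Then exactly $\rho(A)$ elements $q\in\Omega$ satisfy $J(q)=A$. In particular, $h(x)=\sum_{q\in\Omega}x^{\iota(q)}$.*

*Proof.* Restriction $\Omega\to X^A/H$ is surjective, so $U_A$ is identified with the space of invariant functions on $X^A$. The top cohomology of the subfamily $A$ is then $U_A/\sum_{a\in A}U_{A\setminus a}$.

Choose a complement $W_A$ of $\sum_{a\in A}U_{A\setminus a}$ in $U_A$. By (2), $\dim W_A=\rho(A)$. By induction, $U_A=\sum_{A'\subseteq A}W_{A'}$. Since $\sum_{A\subseteq F}\rho(A)=|\Omega|=\dim U_F$, the sum of all the $W_A$ is direct. Therefore
$$\dim\sum_{A'\preceq A}U_{A'}=\sum_{A'\preceq A}\rho(A').$$
By Gaussian elimination, the dimension of a subspace of $\mathbb Q^\Omega$ is the number of elements at which its nonzero functions start. So the left-hand side counts the $q$ with $J(q)\preceq A$. Take successive differences and apply (1). ∎

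### 5.3. Four sets

Families of four sets need not be spherical, by Section 4. Nevertheless the inequality in (2) survives.

**Proposition 5.5.** *Every family with $n\le4$ satisfies $\rho(F)\ge0$.*

*Proof.* For $n\le3$ use Lemma 5.1. Let $F=\{1,2,3,4\}$. If $X_1$ is a disjoint union of two nonempty invariant sets $X'$ and $X''$, then the definition gives, in the evident notation,
$$\rho(X_1,X_2,X_3,X_4)=\rho(X',X_2,X_3,X_4)+\rho(X'',X_2,X_3,X_4)+\rho(X_2,X_3,X_4).$$
So we may assume that $H$ is transitive on every $X_f$. There is then exactly one vertex of each type. We will use the following amalgamation property.

(†) *Two cells of types $A$ and $A'$ with the same restriction to $A\cap A'$ are faces of a common cell of type $A\cup A'$.*

Indeed, we can translate their representatives so that they agree on $A\cap A'$.

*Case 1: some triangle $\sigma_0$ lies in only one tetrahedron.* Say $\sigma_0$ has type $\{1,2,3\}$, and let $K$ be the quotient complex of the subfamily $\{1,2,3\}$. For a cell $\sigma$ of $K$ of type $A$, let $\varphi(\sigma)\ge1$ be the number of cells of type $A\cup4$ that restrict to $\sigma$. The empty cell has $\varphi=1$ by transitivity.

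By (†), $\varphi(\sigma)\le\varphi(\sigma')$ whenever $\sigma$ is a face of $\sigma'$. So for each integer $t\ge1$, the cells with $\varphi\le t$ form a subcomplex $L_t$. Pairing the terms $A$ and $A\cup4$ in the definition of $\rho$, we get
$$\rho(F)=\sum_{\sigma\in K}(-1)^{\dim\sigma}(\varphi(\sigma)-1)=\sum_{t\ge1}\chi(K,L_t),$$
where $\chi(K,L_t)$ is the relative Euler characteristic.

Each $L_t$ contains $\sigma_0$. Hence it contains all three vertices of $K$ and is connected. Also $\mathrm H_1(K;\mathbb Q)=0$ by Lemma 5.1. The exact sequence of the pair now gives $\mathrm H_0(K,L_t;\mathbb Q)=\mathrm H_1(K,L_t;\mathbb Q)=0$. Thus $\chi(K,L_t)=\dim\mathrm H_2(K,L_t;\mathbb Q)\ge0$.

*Case 2: every triangle lies in at least two tetrahedra.* Let $N_j$ be the number of cells of dimension $j$, so that $\rho(F)=N_3-N_2+N_1-3$. Consider an edge $e$. The triangles containing $e$ have two possible types; let $a_e$ and $b_e$ be their numbers. Let $n_e$ be the number of tetrahedra containing $e$. Double counting gives
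$$6(\rho(F)+3)=\sum_ew_e,\qquad w_e:=n_e-2a_e-2b_e+6.\tag{3}$$
We have $n_e\ge a_eb_e$ by (†), and $n_e\ge2\max(a_e,b_e)$ by the assumption of this case. If $\min(a_e,b_e)=1$, the second inequality gives $w_e\ge4$. Otherwise the first gives
$$w_e\ge(a_e-2)(b_e-2)+2\ge2.$$
There are at least six edges, so (3) yields $\rho(F)\ge-1$.

Suppose that $\rho(F)=-1$. Then there is exactly one edge of each type, and each edge satisfies $n_e=a_eb_e$ and $\min(a_e,b_e)=2$. Write $t_i=m(F\setminus i)$. For $i\ne j$, the edge of type $F\setminus\{i,j\}$ gives $N_3=t_it_j$ and $\min(t_i,t_j)=2$. Hence all $t_i$ equal $2$, and $N_3=4$.

For each $i$, restriction to $F\setminus i$ thus splits the four tetrahedra into two pairs. By (†), for $i\ne j$ every pair of the $i$-th splitting meets every pair of the $j$-th. So the four splittings are distinct. But a set of four elements has only three splittings into two pairs. This contradiction shows that $\rho(F)\ge0$. ∎

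## 6. Orbits over a molecule

We return to a general action $\mathfrak S$. For a central set $X$, let $\tau(X)$ be the support of $\operatorname{cl}(X)$. It depends only on the orbit of $X$.

**Lemma 6.1.** *Let $(R,F,T)$ be a molecule of $M$, and let $F'\subseteq F$ and $T'\subseteq T$. The map $W\mapsto(W|_R,W|_{F'})$ is a $G$-equivariant bijection*
$$\lceil R\cup F'\cup T'\rceil\longrightarrow\{X\in\lceil R\rceil:T'\subseteq\tau(X)\}\times\prod_{f\in F'}f.$$

*Proof.* We first recall an observation from [DR], with its proof.

(∗) *If $X\in\mathcal C$ and $\operatorname{rk}(\underline X\cup e)>\operatorname{rk}\underline X$, then $X\cup s\in\mathcal C$ for every $s\in e$.*

Choose a central set $Y$ with $\underline Y\subseteq\underline X\cup e$ and $\operatorname{rk}Y>\operatorname{rk}X$. It must meet $e$, so after translating it we may assume that $s\in Y$. By (CR2), $X\cup y$ is central for some $y\in Y\setminus X$. By translativity the orbit of $y$ does not meet $X$. Hence $y=s$, which proves (∗).

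Now let $W\in\lceil R\cup F'\cup T'\rceil$. Since $\operatorname{rk}(R\cup T')=\operatorname{rk}R$, we have $W|_{T'}\subseteq\operatorname{cl}(W|_R)$. The closure is central, so $W|_{T'}=\operatorname{cl}(W|_R)|_{T'}$. Thus the map is well defined and injective.

Conversely, suppose that $T'\subseteq\tau(X)$. Then $\operatorname{cl}(X)|_{R\cup T'}$ is central. By (∗), we can add to it arbitrary elements of the orbits in $F'$, one at a time. ∎

For $c\in\lceil R\rceil/G$ with representative $X_c$, consider the family
$$\mathfrak F_c=(\operatorname{stab}(X_c);(f)_{f\in F}).$$
Write $m_c$, $\rho_c$ and $h_c$ for its invariants from Section 2. Lemma 6.1 shows that the numbers $m_c(F')$ are finite, and that
$$m(R\cup F'\cup T')=\sum_{\substack{c\in\lceil R\rceil/G\\ T'\subseteq\tau(c)}}m_c(F').\tag{4}$$
Taking $R=T=\emptyset$ in the lemma also shows that $\lceil A\rceil=\prod_{a\in A}a$ for every independent set $A$.

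**Lemma 6.2.** *The family $\mathfrak F_c$, and each of its subfamilies, has at most $d_k$ indices that are not $k$-amenable.*

*Proof.* Let $R_0$ be a maximal independent subset of $R$ and put $Y=X_c|_{R_0}$. Then $Y\subseteq X_c\subseteq\operatorname{cl}(Y)$. The group $\operatorname{stab}(Y)$ preserves the central set $\operatorname{cl}(Y)$ and hence fixes it pointwise. So $\operatorname{stab}(X_c)=\operatorname{stab}(Y)$. Extend the independent set $R_0\cup F$ to a basis, and apply Lemma 5.2 to the family of that basis. ∎

*Proof of Proposition 3.2.* (a) For $Y\in\lceil B\setminus b\rceil$, the group $\operatorname{stab}(Y)$ has finitely many orbits on $b$. So the functions in $V_b$ are bounded, and an invariant mean can be applied to them. Composing with a $\mathbb Q$-linear retraction $\mathbb R\to\mathbb Q$ gives $\lambda$.

If the point stabilizers of $b$ are normal, identify $b$ with a quotient group $\Gamma$ of $G$. The images in $\Gamma$ of the groups $\operatorname{stab}(Y)$ have finite index and form finitely many conjugacy classes. Their intersection $N$ is therefore a normal subgroup of finite index. Every function in $V_b$ factors through $\Gamma/N$, and we let $\lambda$ be the average over $\Gamma/N$.

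(b) By normality, $\operatorname{stab}(Y)$ is a normal subgroup independent of $Y\in\lceil B\setminus b\rceil$. By (4), it has $m(B)/m(B\setminus b)$ orbits on $b$. The group $G$ permutes these orbits, and we average over them. ∎

## 7. Tutte polynomials

**Proposition 7.1.** *For every action and every molecule,*
$$\rho(R,F,T)=\sum_{\substack{c\in\lceil R\rceil/G\\ \tau(c)\cap T=\emptyset}}\rho_c(F).\tag{5}$$
*Moreover, with $h_c$ taken with respect to the molecule $(R_B,I(B),\operatorname{Ex}(B))$,*
$$T_{\mathfrak S}(x,y)=\sum_B\ \sum_{c\in\lceil R_B\rceil/G}h_c(x)\,y^{\eta(c)}.\tag{6}$$

*Proof.* Substitute (4) into the definition of $\rho$. The sum of $(-1)^{|T'|}$ over all $T'\subseteq T\cap\tau(c)$ vanishes unless $T\cap\tau(c)=\emptyset$. This gives (5).

For (6), split the definition of $T_{\mathfrak S}$ according to Lemma 1.1. A set $A=R_B\cup F'\cup T'$ in the interval of $B$ has $r-\operatorname{rk}A=|I(B)\setminus F'|$ and $|A|-\operatorname{rk}A=|T'|$. By (4), this interval contributes
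$$\sum_c\Big(\sum_{F'\subseteq I(B)}m_c(F')(x-1)^{|I(B)\setminus F'|}\Big)\Big(\sum_{T'\subseteq\operatorname{Ex}(B)\cap\tau(c)}(y-1)^{|T'|}\Big).$$
The two factors are $h_c(x)$ and $y^{\eta(c)}$. ∎

*Proof of Theorem A.* By Lemma 6.2 and Proposition 5.3, all families $\mathfrak F_c$ and their subfamilies are $\mathbb Q$-spherical. So (P) follows from (2) and (5). The first formula follows from (6) and Proposition 5.4.

If the action is normal, then $\operatorname{stab}(X_c)$ is the same subgroup for all $c\in\lceil R_B\rceil/G$. Hence $h_c$ does not depend on $c$, and the inner sum in (6) factors as claimed. ∎

*Proof of Theorem B.* The first claim follows from (5) and Proposition 5.5. By (6) and (1), the coefficient of $x^iy^j$ is a sum of numbers $\rho_c(A)$ with $|A|=|I(B)|-i\le r-i$. If $i\ge r-4$, these are nonnegative by Proposition 5.5. ∎

## 8. The Cohen–Macaulay property

*Proof of Theorem C.* By (∗), all maximal elements of $\mathcal P_{\mathfrak S}$ and $\mathcal I_{\mathfrak S}$ have rank $r$. By translativity, the elements of $\mathcal C_{\mathfrak S}$ below $GX$ correspond bijectively to the subsets of $X$. So closed intervals are Boolean in $\mathcal I_{\mathfrak S}$ and are geometric lattices in $\mathcal P_{\mathfrak S}$. Their proper parts have reduced homology only in the top dimension [Fo]. It remains to treat the sets of elements above a given one.

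Fix $c_0\in\mathcal C_{\mathfrak S}$ with support $A_0$. The poset $(\mathcal C_{\mathfrak S})_{>c_0}$ is the face poset of a regular cell complex whose cells are simplices. Its augmented chain complex $K$ over $k$ has as a basis the orbits $c\ge c_0$, where an orbit with support $A$ has degree $|A\setminus A_0|$.

*Claim. The homology of $K$ is concentrated in degree $r-\operatorname{rk}A_0$.*

Apply Lemma 1.1 to the matroid $M/A_0$. The initial unions of its intervals filter $K$ by subcomplexes, according to the set $A\setminus A_0$. It suffices to prove the claim for each subquotient.

Let $B$ be a basis of $M/A_0$. Then $(A_0\cup R_B,I(B),\operatorname{Ex}(B))$ is a molecule of $M$. By Lemma 6.1, the subquotient of $B$ is, up to the signs of basis elements and a shift of degree by $|R_B|$,
$$\bigoplus_{\substack{c\in\lceil A_0\cup R_B\rceil/G\\ c\ge c_0}}K(\mathfrak F_c)\otimes\Sigma\big(\operatorname{Ex}(B)\cap\tau(c)\big).\tag{7}$$
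Here $K(\mathfrak F_c)$ is the dual of the complex $D$ of the family $\mathfrak F_c$, and $\Sigma(T')$ is the augmented chain complex of the full simplex on $T'$.

The second factor is exact unless $T'=\emptyset$, in which case it is $k$ in degree zero. By Lemma 6.2 and Proposition 5.3, the first factor has homology only in degree $|I(B)|$. Since $|R_B|+|I(B)|=r-\operatorname{rk}A_0$, the claim follows.

If $c_0\in\mathcal I_{\mathfrak S}$, the same argument applies to $(\mathcal I_{\mathfrak S})_{>c_0}$. The only change is that the second factor in (7) is omitted.

If $c_0\in\mathcal P_{\mathfrak S}$, then $GX\mapsto G\operatorname{cl}(X)$ is a closure operator on $(\mathcal C_{\mathfrak S})_{>c_0}$ with image $(\mathcal P_{\mathfrak S})_{>c_0}$. A poset is homotopy equivalent to the image of any closure operator on it [Bj, §10]. By the claim, $(\mathcal P_{\mathfrak S})_{>c_0}$ has reduced homology only in dimension $r-\operatorname{rk}A_0-1$, as required. ∎
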